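\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qedd}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Gel'fand--Zakharevich Systems and Their Spectral Curves:
a Classification in the Case of One Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

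\begin{abstract}\noindent
We study algebraically completely integrable bi-Hamiltonian systems whose
Hamiltonians form one Lenard--Magri chain, with Casimir polynomial $H(\la)$ of
degree $n$. No Lax pair, spectral curve or transversal distribution is assumed.
We prove that, if $n\ge7$ and the Liouville tori are simple and depend on at
least two moduli, then the tori are isogenous to the Jacobians of curves
$y^2=a(\la)H^2+b(\la)H+c(\la)$. Outside four families of curves, the pencil
necessarily consists of Veselov--Novikov algebro-geometric brackets, with an
explicit differential. The four families, which include the curves of the
periodic Toda and Volterra lattices, carry further pencils, and we determine
them. An example shows that the bound $n\ge7$ is sharp.
\end{abstract}

\section{Introduction}

Jacobi integrated the geodesic flow on the ellipsoid by means of coordinates in
which the Hamilton--Jacobi equation splits into one-dimensional problems, all
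attached to the same algebraic curve. Many of the systems solved since then
follow this pattern, and the hard step is to find the curve. As a rule it is
read off a Lax matrix, which must itself be guessed. We ask here whether the
curve can be deduced from the Poisson geometry of the phase space.

The outcome of a successful separation was axiomatized by Veselov and Novikov
\cite{VN}. A bracket is {\em algebro-geometric} (AG) in their sense when:
\begin{description}
\item[a)] a point of the phase space consists of a covering $\Gamma$ of the
$\la$-line, taken from a given family, and of $n$ points of $\Gamma$;
\item[b)] for some differential $\mu\,d\la$ on $\Gamma$, possibly multivalued,
the values $(\la_i,\mu_i)$ at these points are Darboux coordinates on the
symplectic leaves.
\end{description}

A Gel'fand--Zakharevich (GZ) system \cite{GZ} is defined without any curve. One
starts from a Poisson pencil $P_1-\la P_0$, and the Hamiltonians are the
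coefficients of its polynomial Casimirs. Falqui and Pedroni
\cite[Proposition 3.3]{FP05}, building on \cite{FP03}, showed that such a pencil
yields AG brackets once three things are supplied:
\begin{itemize}
\item a spectral curve whose equation generates the Casimirs;
\item an affine transversal distribution along which the pencil can be reduced;
\item the invariance, along that distribution, of the coordinates of $n$ points
of the curve.
\end{itemize}
The differential is then expressed through a function $\varphi$ which their
general argument leaves undetermined. For the Volterra lattice they supplied the
data and recovered the coordinates of Veselov and Pensko\"\i\ \cite{VP}.

To our knowledge, later results on this question still take a curve or a
distribution as an input; see \cite{FP11} for a review. Compatible brackets are
built from given curves or Lax matrices in \cite{Va,HH}. Hurtubise \cite{Hu}
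obtains separation variables from a rank condition, assuming that the tori are
Jacobians. The flatness criteria of \cite{GZ,Iz} need no curve, but they are
local and say nothing about the tori.

In this paper we show that, for systems with one chain of length $n\ge7$,
algebraic integrability and a nondegeneracy condition on the tori force the
spectral curve to exist. Theorem \ref{th:main} lists all the possible curves and
pencils. Except for some additional pencils carried by four explicit families of
curves, the three inputs above become consequences, and $\mu$ and $\varphi$ are
computed (Theorem \ref{th:ag}). We do not classify systems with several chains or
with $n\le6$. For $n=6$ we show that the statement is false.

The curve is produced by inverting a Radon transform, a tool due in this form to
Brylinski \cite{Br}. The passage by Fourier transform to a toric cone is familiar
from the theory of hypergeometric systems \cite{GKZ}. Engel and Marquand
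\cite{EM} have recently outlined how the inverse Radon transform recovers a
surface from a Lagrangian fibration of a compact hyperk\"ahler manifold. Section
\ref{s:cover} is close to that idea, but uses none of their statements.

Section \ref{s:per} expresses the GZ property through periods and states the
classification. In Section \ref{s:cover} we construct a covering of the
$\la$-line, and in Section \ref{s:diff} we identify it and finish the proof.
Section \ref{s:sov} deals with separation of variables and with the Volterra
lattice. Section \ref{s:six} contains the example with $n=6$.

\section{Gel'fand--Zakharevich systems and their periods}\label{s:per}

Let $S_d$ be the space of complex polynomials of degree at most $d$ in $\la$. We
write $H=\sum_{i=0}^nh_i\la^i$ for a point of $B=S_n$, and
$\partial_i=\partial/\partial h_i$. A prime denotes $d/d\la$ for a fixed
polynomial $H$.

\begin{defi}
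An {\em algebraic GZ system of length $n$} consists of a smooth projective
morphism $H:M\to U$ onto a dense Zariski open set $U\subset B$, whose fibers
$A_H$ are $n$-dimensional Abelian varieties, and of compatible holomorphic
Poisson tensors $P_0,P_1$ on $M$ with $(P_1-\la P_0)\,dH(\la)=0$. The fields
\[
X_j=P_0\,dh_j=P_1\,dh_{j+1},\qquad 0\le j<n,
\]
are required to be algebraic and to form a frame along the fibers. The system is
{\em nondegenerate} if the very general $A_H$ is simple and the $A_H$ depend on at
least two moduli.
\end{defi}

This is algebraic complete integrability \cite{AMV}, with the tori completed and
the special fibers discarded. We shrink $U$ whenever convenient. If a pencil has
common Casimirs, one first fixes their values.

Let $\omega_0,\dots,\omega_{n-1}$ be the one-forms on $A_H$ dual to the $X_j$. Let
$V$ be the local system with fibers $H^1(A_H,\mathbb Q)$, and $\nabla$ its
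Gauss--Manin connection.

\begin{lemma}\label{l:hankel}
a) The class $\nabla_i\omega_j$ depends only on $i+j$, that is,
\begin{equation}\label{hankel}
\nabla_{i+1}\omega_j=\nabla_i\omega_{j+1},\qquad 0\le i\le n-1,\quad 0\le j\le n-2 .
\end{equation}
b) Near a generic point of $U$ there is a section of $M$ such that the times
$t_j$ of the flows $X_j$, counted from it, satisfy
\begin{equation}\label{flat}
\{t_j,h_i\}_0=\delta_{ij},\qquad \{t_j,h_i\}_1=\delta_{i,j+1},
\end{equation}
all other brackets of coordinates being zero.\\
c) Any algebraic family of Abelian varieties over $U$, with an algebraic frame of
one-forms satisfying \eqref{hankel}, is an algebraic GZ system for the brackets
\eqref{flat}.
\end{lemma}

\pf For any local section, \eqref{flat} holds and the $h_i$ commute. By the
Jacobi identity, the brackets of the $t_j$ with each other depend only on $H$. If
$\tau(H)$ is a vector of periods of the $\omega_j$, the substitution
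$t\mapsto t+\tau$ must therefore preserve both brackets. This means that
$\partial_i\tau_j=\partial_j\tau_i$ and $\partial_{i+1}\tau_j=\partial_{j+1}\tau_i$
for $i,j<n$, which is equivalent to \eqref{hankel}. This proves a), and the same
computation read backwards proves c).

For b) we use a theorem of \cite{GZ}, recalled in \cite[Section 4]{Iz}: a pencil
in dimension $2n+1$ whose members all have corank one, and which has a Casimir
polynomial of degree $n$ with nonvanishing differential, is constant in suitable
local coordinates. In the Kronecker normal form of a constant pencil, one
coordinate subspace is transversal to the fibers and coisotropic for both
brackets. Take it as the section. The brackets of the $t_j$ vanish on it, hence
everywhere.\qedd

Thus the tori and the frame $(\omega_j)$ determine the pencil near a generic
fiber, and we have to classify the solutions of \eqref{hankel}. The problem is
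invariant under M\"obius transformations of $\la$, with $S_d$ regarded as a space
of binary forms. It is also invariant under rescalings and translations of $H$.

We call a family of curves {\em exceptional} if these transformations and a
rescaling of $y$ bring it to one of the following forms. Each form comes with a
polynomial $\kappa$ of degree $n$, and $K$ is a constant.
\begin{equation}\label{exc}
\begin{array}{ll}
y^2=(\la^{n+1}+H)^2-4,\qquad & \kappa=(n+1)\la^n+H',\\[2pt]
y^2=(\la H+K)^2-4, & \kappa=\la H'+H,\\[2pt]
y^2=\la(\la H^2-4), & \kappa=\la H'+\frac12H,\\[2pt]
y^2=H(\la^2H+4), & \kappa=\la H'+2H.
\end{array}
\end{equation}

\begin{theorem}\label{th:main}
Let $n\ge7$.\\
a) For every nondegenerate algebraic GZ system of length $n$ there are fixed
polynomials $a\in S_2$, $b\in S_{n+2}$, $c\in S_{2n+2}$, with $(a,b)\ne(0,0)$,
such that the generic curve
\begin{equation}\label{curve}
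\Gamma_H:\quad y^2=a(\la)H(\la)^2+b(\la)H(\la)+c(\la)
\end{equation}
has genus $n$ and the family $A_H$ is isogenous to the family of its Jacobians.\\
b) If \eqref{curve} is not exceptional then, after a rescaling of $y$,
\begin{equation}\label{std}
\omega_j=\la^j\,d\la/y .
\end{equation}
If it is one of the curves \eqref{exc}, there are constants
$(\epsilon_0,\epsilon_1)\ne(0,0)$ with
\begin{equation}\label{exo}
\omega_j=\big[(\epsilon_0+\epsilon_1\la)\la^j \bmod\kappa\big]\,d\la/y .
\end{equation}
c) Conversely, all the data listed in a) and b) define nondegenerate algebraic GZ
systems.
\end{theorem}

\section{The spectral covering}\label{s:cover}

We use the following known results. A {\em variation} is a polarizable variation
of Hodge structure on a smooth quasi-projective variety. A {\em constituent} of a
complex is a composition factor of its cohomology.
\begin{enumerate}
\item A complex variation is a sum of subvariations with irreducible monodromy.
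On an irreducible local system the structure of variation is unique up to a shift
of types \cite[1.13]{De87}. For an integral variation, the rational isotypic
components are subvariations, constituents of rank one have finite order, and
trivial monodromy implies that the Hodge structure is constant
\cite[\S4]{De71}, \cite{De87}.
\item The simple regular holonomic $D$-modules {\em of geometric origin} are
stable under taking constituents of direct and inverse images. They satisfy the
decomposition theorem and the global invariant cycle theorem \cite[6.2]{BBD}.
Their generic local systems are summands of complexified integral variations
\cite{Sa}.
\item Direct image under a closed embedding is an equivalence onto the
$D$-modules supported on the image (Kashiwara). The Fourier transform on vector
bundles commutes with direct and inverse images along the base. It exchanges the
direct and inverse images under a linear map with the inverse and direct images
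under its transpose \cite{HTT,KL}.
\end{enumerate}

Let $\Sigma$ be the total space of $\CO(n)$ over $\PP^1$, with coordinates
$(\la,w)$. Let $F\cong\CC$ be a generic fiber of $\la$, and let $C_H\cong\PP^1$ be
the section $w=H(\la)$. An irreducible curve in $\Sigma$ of degree $d$ over the
$\la$-line meets a generic $C_H$ transversally, in at least $nd$ points. These
points are permuted transitively as $H$ varies.

A local system $L$ of rank $r$ on a dense Zariski open subset of $\Sigma$ will be
called {\em admissible} if it is irreducible, of geometric origin, and nontrivial
on $F$. It then has no invariants on $F$, since these would form a subsystem. It
is irreducible on a generic $C_H$, by the Lefschetz theorem for fundamental
groups.

On a curve we always extend $L$ across its punctures by direct image. The
{\em drop} at a puncture with monodromy $T$ is $\rk(T-1)$. Let $\delta$ be the total
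drop on $F$. A puncture of $C_H$ is {\em fixed} if its coordinate $\la$ does not
depend on $H$, and {\em moving} otherwise. The moving punctures have total drop at
least $n\delta$. Euler characteristics give
\begin{equation}\label{euler}
\dim H^1(F,L)=\delta-r,\qquad
\dim H^1(C_H,L)=(\text{total drop})-2r\ge n\delta-2r .
\end{equation}
In particular $\delta\ge r$. The spaces $H^1(C_H,L)$ form a local system $\CH(L)$
on $U$.

\begin{lemma}\label{l:radon}
Let $n\ge3$.\\
a) If $L$ is admissible, $\CH(L)$ is the sum of a constant system of rank at most
$\delta-r$ and of an irreducible nonconstant system $W(L)$. The latter determines
$L$.\\
b) Let $W$ be an irreducible local system of geometric origin on $U$, whose flat
bundle has algebraic sections $\omega_j$, not all zero, satisfying \eqref{hankel}.
Then either $W\cong W(L)$ for an admissible $L$, or, on a finite covering of $U$,
some constituent of $W$ is trivial on the fibers of a map to a curve.
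\end{lemma}

\pf Let $\pi:B\times\CC\to B$ be the projection and
$e(H,\la)=(\la,H(\la))\in\CC^2$. Consider the functors $\Phi=\pi_+e^*$ and
$\Psi=e_+\pi^*$ on $D$-modules, up to shifts. A hat denotes the Fourier transform.
On $B$ the dual variables are $\eta_i$. On $\CC^2$ we transform only $w$, with dual
variable $t$. Since $e$ is linear in $H$,
\[
\widehat{\Phi\CL}=\iota_+\widehat\CL,\qquad
\widehat{\Psi\CM}=\iota^*\widehat\CM,\qquad
\iota(t,\la)=(t,t\la,\dots,t\la^n).
\]
The map $\iota$ is a closed embedding of $\{t\ne0\}$ in $\{\eta_0\ne0\}$. The
closure of the image is the cone defined by the ideal
$I=(\eta_{i+1}\eta_j-\eta_i\eta_{j+1})$, and the rest of this cone is the
$\eta_n$-axis. Modules whose transform is supported on that axis are the
pull-backs by $h_n$. A simple module is determined by any nonzero restriction to
an open set. Kashiwara's equivalence therefore gives:
\begin{itemize}
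\item[$(*)$] If $\CL$ is simple and is not a pull-back by $\la$, then exactly one
constituent of $\Phi\CL$ is not a pull-back by $h_n$, and it determines $\CL$.
\end{itemize}

a) Let $\CL$ be the minimal extension of $L$. The generic fiber of $\Phi\CL$ is
$H^1(C_H\setminus\{\infty\},L)$. It contains $\CH(L)$, and the quotient is a local
term at $\la=\infty$ which depends only on $h_n=H(\infty)$. So at most one
constituent of $\CH(L)$ is not a pull-back by $H(\infty)$. Any $z\in\PP^1$ can play
the role of $\infty$, and a nonconstant local system is a pull-back by $H(z)$ for
at most one $z$. Hence $\CH(L)$ has at most one nonconstant constituent, and by
$(*)$ it determines $L$.

By the decomposition theorem $\CH(L)$ is semisimple. The map
$B\times\PP^1\to\Sigma$ is an affine bundle, so by the invariant cycle theorem the
constant part is a quotient of $IH^1(\Sigma,L)$. This space injects into $H^1$ of
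any small Zariski open set. As $H^0(F,L)=0$, the Leray sequence of $\la$ shows that
it injects into $H^1(F,L)$. We conclude by \eqref{euler}, since
$n\delta-2r>\delta-r$.

b) By \eqref{hankel}, $\nabla_i\nabla_k\omega_j$ depends only on $i+j+k$. So $I$,
viewed as an ideal of constant coefficient operators, kills the $\omega_j$. The
sections over $U$ killed by a power of $I$ form a nonzero $D_B$-module, which
contains the minimal extension $\CM$ of $W$. Thus $\widehat\CM$ is supported on the
cone.

If $W$ is a pull-back by $h_n$, we are in the second case. Otherwise
$\iota^*\widehat\CM$ is simple on $\{t\ne0\}$. So $\Psi\CM$ has a constituent $\CL$,
of geometric origin, such that $\CM$ is a constituent of $\Phi\CL$. The support of
$\CL$ is not a point, because a generic $C_H$ would miss it. If it is a curve $D$,
the generic fiber of $\Phi\CL$ is $\bigoplus_{x\in D\cap C_H}\CL_x$. On a finite
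covering of $U$ each summand is pulled back from $D$, and we are in the second
case. If the support is the plane, $\CL$ extends an admissible $L$, and
$W\cong W(L)$ by the proof of a).\qedd

When $L$ has finite monodromy, $\CH(L)$ is part of the cohomology of a Galois
covering of the $\la$-line. It is then a complex variation, whose $(1,0)$-part
consists of the holomorphic $L$-valued differentials.

\begin{prop}\label{p:three}
For a nondegenerate system with $n\ge7$, some direct summand $W$ of the variation
$V_\CC$ is isomorphic to $\CH(L)$, where $L$ is admissible with finite monodromy,
and one of the following holds:
\begin{description}
\item[(I)] $r=1$, $\rk W=n$ and $0<\rk W^{1,0}\le n/2$;
\item[(II)] $W=V_\CC$, $r=\delta=2$, and the monodromy group is the dihedral group
of order $2m$, $m\in\{3,4,6\}$, acting on the plane;
\item[(III)] $W=V_\CC$, $r=1$, and the monodromy group is $\{\pm1\}$.
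\end{description}
\end{prop}

\pf The tori are not constant, so some irreducible summand $W$ has both Hodge
types. Replacing it by $\overline W$ if needed, assume
$0<\rk W^{1,0}\le\rk W^{0,1}$. The projections of the $\omega_j$ span $W^{1,0}$ and
satisfy \eqref{hankel}.

Since the very general torus is simple, $V$ is isotypic on every finite covering
of $U$. Its complex constituents there are Galois conjugate. If one of them were
trivial on the fibers of a map to a curve, so would be $V$, and the tori would
have at most one modulus. Hence $W\cong W(L)$ by Lemma \ref{l:radon}. Moreover
$\rk W$ divides $2n$, and
\[
\rk W\ge(n-1)\delta-r\ge(n-2)\delta .
\]
For $n\ge7$ we have $3(n-2)>2n$. So either $\rk W=n$ and $r=\delta=1$, or
$W=V_\CC$ and $r\le\delta\le2$. In the first case $L$ has finite order and
$\CH(L)=W$.

In the second case $W$ is self-dual and has rational traces. The same holds for
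$L$, since $W$ determines $L$. The invariant form on $L$ is symmetric: otherwise
the cup product would be symmetric on the irreducible symplectic system $W$. So
$\CH(L)$ has even rank, and its constant part, of rank at most one, vanishes. For
$r=1$ we get (III). For $r=2$ the monodromy lies in $O(2,\CC)$, so $L$ splits into
systems of rank one on a double covering. These have finite order. The group is
thus finite and dihedral, and rationality of the traces gives $m\in\{3,4,6\}$.

Finally, the Hodge decompositions of $W$ and $\CH(L)$ agree up to a shift. The
shift is zero because both types occur in $W$.\qedd

\section{Abelian differentials on the spectral curve}\label{s:diff}

Let $L$ be as in (I), (II) or (III), and choose $\la$ so that $\infty$ is not a
fixed puncture. Let $E_0\subset E$ be the vector bundles on $C_H$ formed by the
sections of $L\otimes\CO$ whose exponents at the punctures are $\ge0$, respectively
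$>-1$. A section of $E(d)$ is a section over $\CC$ which is $O(\la^d)$ at infinity.
We have $W^{1,0}=H^0(E(-2))\,d\la$ and $W^{0,1}=H^1(E_0)$.

\begin{lemma}\label{l:van}
$H^0(E_0(1))=0$.
\end{lemma}

\pf In rank one this follows from $H^1(E_0)\ne0$. In case (II) we have
$E=E_0^*$, $H^0(E_0)=0$ and $\dim H^1(E_0)=n$, so that
\begin{equation}\label{split}
E=\CO(d)\oplus\CO(n+2-d),\qquad 1\le d\le n/2+1 .
\end{equation}
Take $0\ne\zeta\in H^0(E_0(d))$. By irreducibility, $\zeta$ does not stay in a
fixed line of the plane. Evaluate on $\zeta$ the square of the product of the
equations of the $m$ mirrors. The result is a nonzero element of $S_{2md}$. It
vanishes at each puncture with a reflection. It vanishes at least twice at a
puncture $x$ with a rotation, where $\zeta=O(|\la-x|^{1/m})$. The total drop is
$2n+4$, so $12d\ge2n+4$ and $d\ge2$.\qedd

Consider any $\sigma_0,\dots,\sigma_{n-1}\in H^0(E(-2))$, holomorphic in $H$ on a
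connected open set, such that the classes of the $\sigma_j\,d\la$ satisfy
\eqref{hankel}. The projections of the $\omega_j$ are such a family, and they span
$W^{1,0}$. We put
\[
k_j=\sigma_{j+1}-\la\sigma_j\in H^0(E(-1)),\qquad
D_i\sigma_j=\partial_{i+1}\sigma_j-\partial_i\sigma_{j+1},
\]
and use $D_i$ in the same way for other sequences. The $k_j$ measure the deviation
from \eqref{std}.

\begin{lemma}\label{l:xi}
There are $\xi_j\in H^0(E(1-n))$, $0\le j\le n-2$, such that
\begin{equation}\label{xi}
D_i\sigma_j=(\la^i\xi_j)'\quad(0\le i<n),\qquad
\xi_j\equiv(\partial_0x)\,k_j \bmod E_0\ \text{ at each puncture }x .
\end{equation}
\end{lemma}

\pf By \eqref{hankel}, $D_i\sigma_j=g_{ij}'$ for a unique section $g_{ij}$ on the
punctured curve. It is regular at infinity. The point $(x,H(x))$ stays on a fixed
curve, so $\partial_ix=x^i\partial_0x$. Here $\partial_0x\ne0$ exactly when $x$ is
moving. Near $x$ we have $\partial_i\sigma_j\equiv-(\partial_ix)\sigma_j'$ modulo
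$E$, whence $D_i\sigma_j\equiv x^i(\partial_0x)k_j'$ modulo $E$. Integrating,
\[
g_{ij}\equiv x^i(\partial_0x)k_j \bmod E_0 .
\]
So $g_{ij}\in H^0(E)$ and $g_{i+1,j}-\la g_{ij}\in H^0(E_0(1))=0$. Take
$\xi_j=g_{0j}$.\qedd

The next lemma shows that a nonzero $k_j$ produces a closed one-form on $\Sigma$.
Subscripts $\la$ and $w$ denote partial derivatives on $\Sigma$.

\begin{lemma}\label{l:key}
Let $\ga$ be a four-dimensional space of pairs $v=(\xi(v),\chi(v))$ of rational
sections of $L\otimes\CO$ on $\Sigma$, and put $\dv v=\xi(v)_\la+\chi(v)_w$.
Suppose that, on $C_H$,
\[
\xi_j=\xi(v_j),\qquad k_j=\chi(v_j)-H'\xi(v_j),\qquad v_j=v_j(H)\in\ga .
\]
a) For $j\le n-3$ one has $\dv v_{j+1}-\la\dv v_j+\xi_j=0$ on $C_H$.\\
b) If some $k_j$ is nonzero, then for generic $H$ there are $v\in\ga$ and
$0\ne l\in S_1$, with zero $z\in\PP^1$, such that
\[
\vartheta=\big(\chi(v)\,d\la-\xi(v)\,dw\big)/l
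\]
is closed on $\Sigma$ and restricts on $C_H$ to $k\,d\la/l$, with
$0\ne k\in H^0(E(-1))$. Moreover $\xi(v)$ is not the $w$-derivative of a rational
section.
\end{lemma}

\pf A nonzero rational section vanishes on finitely many $C_H$ only. So, in a
family of nonzero sections with at most four parameters, no member vanishes on a
generic $C_H$. In particular the $v_j$ are unique and holomorphic in generic $H$.

a) Write $k(v)=\chi(v)-H'\xi(v)$ and $k_w(v)=\chi(v)_w-H'\xi(v)_w$. Then
\[
\partial_ik_j=k(\partial_iv_j)+\la^ik_w(v_j)-i\la^{i-1}\xi_j .
\]
On the other hand $D_ik_j=(\la^i\xi_{j+1})'-\la(\la^i\xi_j)'$ by \eqref{xi}.
Comparing, and using $\xi_j'+k_w(v_j)=\dv v_j$, we obtain
\[
k(D_iv_j)=\la^i\,(\dv v_{j+1}-\la\dv v_j+\xi_j),\qquad 0\le i<n .
\]
For fixed $H$ the left sides lie in a space of dimension at most $4<n$. So the
expression in parentheses vanishes.

b) For $p=\sum p_j\la^j\in S_{n-2}$ put $v_p=\sum p_jv_j$, and define $k_p,\xi_p$
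likewise. The map $p\mapsto v_p$ is nonzero and has a nonzero kernel. If $v_0=0$,
let $v$ be the first nonzero $v_j$, and let $l=1$. Otherwise write a nonzero
element of least degree in the kernel as $(\la-z)p$, and let $v=v_p\ne0$,
$l=\la-z$. In both cases a) gives $l\dv v=l'\xi(v)$ on $C_H$. The pair $([v],z)$
depends on four parameters, so this holds on all of $\Sigma$. It says that
$d\vartheta=0$.

The section $k=k(v)$ is one of the $k_p$. It is nonzero, since $k_p=0$ implies
$\xi_p\in H^0(E_0(1-n))=0$ by \eqref{xi}, and then $v_p=0$.

As $L$ has no invariants on $F$, a closed rational $L$-valued form is determined
by its $dw$-component. Hence $\xi(v)=G_w$ would give $\vartheta=-d(G/l)$. The
restriction of $G/l$ to $C_H$ would be a nonzero section of $E_0(z)$, against Lemma
\ref{l:van}.\qedd

\begin{prop}\label{p:no}
Cases {\rm(I)} and {\rm(II)} do not occur.
\end{prop}

\pf Let the $\sigma_j\,d\la$ be the projections of the $\omega_j$. If all the $k_j$
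vanish, then $\sigma_j=\la^j\sigma_0$ and $0\ne\sigma_0\in H^0(E(-n-1))$. This is
impossible in case (I), where $E=\CO(h+1)$ with $h\le n/2$. It is impossible in
case (II) too, where $d\ge2$ in \eqref{split}. So it suffices to prove that $k_j=0$.

In case (I), $E(1-n)$ has negative degree, so $\xi_j=0$. By \eqref{xi}, the section
$k_j$ of $\CO(h)$ vanishes at $n$ or more moving punctures. Hence it is zero.

In case (II) the total drop is $2n+4$ and the moving punctures account for at
least $2n$. So there are at most four fixed punctures. If $d\ge4$, then $\xi_j=0$
by \eqref{split}, and $k_j$ lies in $E_0$ at the moving punctures. Multiplying by
the equation of the fixed ones, we get an element of $H^0(E_0(3))=0$.

There remains $d\in\{2,3\}$. Then $H^0(E_0(d))=\CC\zeta$ and
$H^0(E_0(d+1))=S_1\zeta$. We choose $\zeta$ rationally in $H$ and proceed in two
steps. The first is an argument of Grauert--M\"ulich type.

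\smallskip\noindent{\em Step 1: $\zeta$ can be taken to come from $\Sigma$.} At a
puncture, $\partial_i\zeta\equiv-x^i(\partial_0x)\zeta'$ modulo $E_0$, and
$\zeta'\in E$. Hence
\begin{equation}\label{gm}
\partial_{i+1}\zeta-\la\partial_i\zeta=l_i\zeta,\qquad l_i\in S_1 .
\end{equation}
The scalar square $N=(\zeta,\zeta)\in S_{2d}$ is nonzero by irreducibility. By
\eqref{gm}, any root $x$ of $N$ satisfies $\partial_ix=x^i\partial_0x$. If $x$ were
not constant, $d(H(x))$ would be proportional to $dx$, so $(x,H(x))$ would trace a
fixed curve other than a fiber. Then $N$ would vanish at the $n$ or more points
where this curve meets $C_H$, whereas $2d<n$. So the roots of $N$ are constant.

We can therefore normalize $\zeta$, up to sign, so that $N$ does not depend on $H$.
Then $l_i=0$, and $\zeta$ depends only on $(\la,H(\la))$. The sign ambiguity defines
a double covering of $\Sigma$. It splits over a generic $C_H$, and hence it splits.
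Thus $\zeta$ is a rational section on $\Sigma$.

\smallskip\noindent{\em Step 2: Lemma \ref{l:key} applies.} Since
$\la^n\zeta_w=\partial_n\zeta\in H^0(E(d))$, the derivative $\zeta_w$ is a section of
$E(d-n)=\CO(2d-n)\oplus\CO(2)$. It is nonzero, as $L$ has no invariants on $F$. So
it is given by a polynomial $q\in S_2$. The zeros of $q$ are cut out by a fixed
divisor on $\Sigma$, and there are fewer than $n$ of them, so they do not depend on
$H$. By \eqref{split},
\[
\xi_j=f_j\zeta_w,\qquad f_j=q_j/q,\quad q_j\in S_{3-d},
\]
with $q$ now fixed. By \eqref{xi}, $k_j+f_j\zeta'$ lies in $E_0$ at the moving
punctures.

Consider $\zeta\wedge(qk_j+q_j\zeta')$ as a rational section of
$\det E_0=\CO(-n-2)$. Over $\CC$ it has at most simple poles, located at the fixed
punctures. It is $O(\la^{d+1})$ at infinity, because
$\zeta\wedge\zeta'=O(\la^{2d-2})$. It is thus a section of a line bundle of degree
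at most $d+3-n<0$, and vanishes. So $k_j+f_j\zeta'$ is proportional to $\zeta$.
Taking the scalar product with $\zeta$ we find
\[
k_j=\frac{g_j+f_jN'/2}{N}\,\zeta-f_j\zeta_\la-H'f_j\zeta_w,\qquad
g_j=(k_j,\zeta)\in S_{d-1}.
\]
This is the form required in Lemma \ref{l:key}, with
$\ga\cong S_{3-d}\oplus S_{d-1}$. Every $\xi(v)=(f\zeta)_w$ is a $w$-derivative, so
all the $k_j$ vanish.\qedd

In case (III), $L$ is defined by $y^2=R(\la,w)$, with $R$ a squarefree polynomial
and $R_w\ne0$. For generic $H$ the roots of $R(\la,H(\la))$ are simple. There are
$2n+2$ of them, since $\rk\CH(L)=2n$. As $3n>2n+2$, we get $R=aw^2+bw+c$ with the
degrees stated in Theorem \ref{th:main}.

\begin{prop}\label{p:hyp}
Let $n\ge7$ and let $R$ be any polynomial of this kind. Every local holomorphic
solution of \eqref{hankel} by holomorphic differentials on $\Gamma_H$ is a constant
multiple of \eqref{std}, unless the curves are exceptional. For the curves
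\eqref{exc}, the solutions are exactly those of the form \eqref{exo}.
\end{prop}

\pf If all $k_j=0$, then $\xi_j=0$ and $\sigma_j=\phi(H)\la^j/y$. Equation
\eqref{xi} reads $\partial_{i+1}\phi=\la\partial_i\phi$, so $\phi$ is constant.

Assume from now on that some $k_j\ne0$. Write $k_j=u_j/y$ and $\xi_j=q_j/y$, with
$u_j\in S_n$, $q_j\in S_2$, and put
\[
Y=R_w=2aw+b,\qquad \Delta=Y^2-4aR=b^2-4ac\ne0 .
\]
At a puncture $\partial_0x=-Y/R'$, so \eqref{xi} gives, on $C_H$,
\begin{equation}\label{sym}
u_jY+q_jR'=\gamma_jR,\qquad \gamma_j\in S_1 .
\end{equation}
The coefficient of $\la$ in $\gamma_j$ is $2n+2$ times that of $\la^2$ in $q_j$. The
pairs $(q,\gamma)$ with this property form a four-dimensional space, and Lemma
\ref{l:key} applies with
\[
\xi=q/y,\qquad \chi=(\gamma R-qR_\la)/(Yy).
\]
If $a=0$, then $\xi=(2qy/b)_w$, which the lemma excludes. So $a\ne0$, and we obtain
a closed form $\vartheta$ with $q\ne0$.

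\smallskip\noindent{\em The curves are exceptional.} The residues of $\vartheta$ at
$w=\infty$ on the fibers of $\la$ are $\pm q/(l\sqrt a)$. They are constant because
$\vartheta$ is closed. Hence $a=\alpha^2$ with $\alpha\in S_1$. Put
\begin{equation}\label{rho}
\rho=(Y+2\sqrt a\,y)/\sqrt\Delta,\qquad\text{so that}\quad
\rho+\rho^{-1}=2Y/\sqrt\Delta,\quad (\log\rho)_w=\sqrt a/y .
\end{equation}
The form $d\log\rho$ is closed and odd in $y$. Comparing $dw$-components, we see
that $\vartheta$ is a constant multiple of it. So the zeros and poles of $\rho^2$ on
$\Gamma_H$ lie over $z$, and $Y^2/\Delta$ has no pole on $C_H$ other than $z$. The
poles of this nonconstant function are the same for all generic $H$.

Move $z$ to infinity. Then $\Delta$ divides $(2aH+b)^2$ for all $H$, so every root
of $\Delta$ is a root of both $a$ and $b$. If $a$ is constant, so is $\Delta$. The
genus then forces $\deg b=n+1$, which gives the first curve in \eqref{exc}.

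Otherwise we may assume that $a=\la^2$ and that $\Delta$ is a monomial. After a
translation of $w$ we have $b=b_0+b_1\la$. There are three possibilities.
\begin{itemize}
\item If $b_0\ne0$, then $\Delta$ is constant, so $b_1=c=0$. This is the fourth
curve.
\item If $b_0=0\ne b_1$, then $\deg\Delta=2$ and $c$ is constant. This is the second
curve.
\item If $b=0$, then $c$ is a monomial, of degree $0$ or $1$ because $R$ is
squarefree. This is the second or the third curve.
\end{itemize}

\noindent{\em The solutions for the curves \eqref{exc}.} Here $\infty$ is not a
puncture, $\alpha=1$ or $\alpha=\la$, and \eqref{rho} gives, on $\Gamma_H$,
\[
d\log\rho=\kappa\,d\la/y,\qquad
\kappa=\frac1{2\alpha}\Big(Y'-\frac{\Delta'}{2\Delta}Y\Big).
\]
This is the polynomial listed in \eqref{exc}. With
$\tilde\gamma_j=\gamma_j+q_ja'/a$, equation \eqref{sym} becomes
\[
Y\,(4au_j+2q_jY'-\tilde\gamma_jY)=q_j\Delta'-\tilde\gamma_j\Delta .
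\]
The right side is a power of $\la$ times an element of $S_2$, while $Y$ has at least
$n$ nonzero roots. So both sides vanish, and $\alpha u_j=-q_j\kappa$. For generic
$H$ we have $\deg\kappa=n$ and $\kappa(0)\ne0$. Hence $(q_j,u_j)$ is a multiple of
$(-\alpha,\kappa)$. That is, $v_j$ is a multiple of the element with
$\chi\,d\la-\xi\,dw=d\log\rho$, and $\dv v_j=0$.

Lemma \ref{l:key} a) now gives $\xi_j=0$, and so $k_j=0$, for $j\le n-3$. Thus
$\sigma_j=\epsilon\la^j/y$ for $j\le n-2$, with $\epsilon\in S_1$. From
$D_i\sigma_0=0$ we get $\partial_i\epsilon=\la^i\partial_0\epsilon$ for all
$i\le n$, so $\epsilon$ does not depend on $H$. Finally
$y\sigma_{n-1}\equiv\epsilon\la^{n-1}$ modulo $\kappa$. This is \eqref{exo}.

Conversely, \eqref{exo} differs from $\epsilon\la^jd\la/y$ only by the term
$-(\epsilon_1/\kappa_n)\,d\log\rho$ in $\omega_{n-1}$. Here $\kappa_n$ is the leading
coefficient of $\kappa$, and it depends only on $h_n$. The periods of $d\log\rho$ are
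constant, and $\nabla_n\omega_{n-1}$ does not occur in \eqref{hankel}. So
\eqref{hankel} holds.\qedd

\noindent{\bf Proof of Theorem \ref{th:main}}. By Propositions \ref{p:three} and
\ref{p:no}, $V_\CC$ is irreducible and is isomorphic, as a variation, to
$H^1(\Gamma_H,\CC)$. By Schur's lemma a multiple of the isomorphism is integral, and
it defines an isogeny. This proves a), and b) follows from Proposition \ref{p:hyp}.

For c), the forms \eqref{std} and \eqref{exo} are frames for generic $H$, so Lemma
\ref{l:hankel} c) gives a GZ system on the Jacobians. The map
$H\mapsto R(\la,H)$ is finite-to-one, so by Torelli's theorem there are at least
$n+1-\dim GL_2\ge2$ moduli.

A rational idempotent endomorphism of the very general Jacobian extends locally in
$H$, and maps \eqref{std} to another solution of \eqref{hankel}. By Proposition
\ref{p:hyp} it is a scalar, or the multiplication by $\epsilon_0+\epsilon_1\la$
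modulo $\kappa$. Its eigenvalues are constant and the roots of $\kappa$ are not. So
it is a scalar in either case, and the Jacobian is simple.\qedd

\section{Separation of Variables and the Volterra Lattice}\label{s:sov}

We now return to the brackets. With $\rho$ as in \eqref{rho}, define
\begin{equation}\label{mu}
\mu=\frac{2y}{b}\quad\text{if }a=0,\qquad\qquad
\mu=\frac{\log\rho}{\sqrt a}\quad\text{if }a\ne0 .
\end{equation}
In both cases $\mu_w=1/y$, and \eqref{curve} takes, respectively, the form
\begin{equation}\label{sep}
bH+c=\tfrac14b^2\mu^2,\qquad\qquad 2aH+b=\sqrt\Delta\,\cosh(\sqrt a\,\mu).
\end{equation}

\begin{theorem}\label{th:ag}
Consider a nondegenerate algebraic GZ system with $n\ge7$. If its curves are
exceptional, assume that $\epsilon_1=0$. Over a neighborhood of a generic point of
$U$ there is a generically finite map from the family of $n$-th symmetric powers
of $\Gamma_H$ onto $M$, such that the coordinates of the $n$ points satisfy
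\[
\{\la_i,\mu_j\}_0=\delta_{ij},\qquad \{\la_i,\mu_j\}_1=\la_i\delta_{ij},
\]
their other brackets being zero. Thus $P_0$ and $P_1-zP_0$ are AG brackets, with
differentials $\mu\,d\la$ and $\mu\,d\la/(\la-z)$, and \eqref{sep} are separation
relations.
\end{theorem}

\pf By Theorem \ref{th:main} we may assume that \eqref{std} holds, and that the
periods of $\Gamma_H$ are periods of $A_H$. Take the times of Lemma \ref{l:hankel} b),
and define the map by
\[
t_j=\sum_i\int_{\la_*}^{\la_i}\la^j\,d\la/y ,
\]
where $\la_*$ is fixed. It is onto and generically finite by Jacobi inversion. On a
leaf $H(z)=\text{const}$ write $H=H(z)+(\la-z)\sum_jg_j\la^j$. By \eqref{flat}, the
$(t_j,g_j)$ are Darboux coordinates for $P_1-zP_0$. Since $\mu_w=1/y$,
\[
d\sum_i\int_{\la_*}^{\la_i}\frac{\mu(\la,H(\la))}{\la-z}\,d\la
=\sum_i\frac{\mu_i\,d\la_i}{\la_i-z}+\sum_jt_j\,dg_j
\]
on the leaf. Hence $\sum_jdt_j\wedge dg_j=\sum_id\la_i\wedge d\mu_i/(\la_i-z)$. This
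holds for generic $z$, and gives the stated brackets.\qedd

\noindent{\bf Remark}. By \eqref{sep}, the functions $(\la_i,\mu_i,h_n)$ are local
coordinates at a generic point. Let $Z=\partial/\partial h_n$ in these coordinates.
The $Z$-invariant functions form a Poisson algebra for the pencil, and
\[
Z(H(\la))=\prod_i(\la-\la_i),\qquad Z^2(H(\la))=0 .
\]
So $Z$ spans an affine transversal distribution, and the $(\la_i,\mu_i)$ are
$Z$-invariant Darboux--Nijenhuis coordinates. These are the data assumed in
\cite{FP05}. The function left undetermined there is
$\varphi=\{\la,y\}_0=\frac12\sqrt{\Delta+4ay^2}$.

\medskip
The periodic Volterra lattice $\dot c_i=c_i(c_{i+1}-c_{i-1})$ is algebraically
integrable \cite{FV}. With $2n+1$ or $2n+2$ sites, its quadratic and cubic brackets
have one chain of length $n$ \cite{VP,FP05}. The parameter $\la$ of the pencil is the
square of the eigenvalue of the Lax operator. The Floquet multiplier satisfies,
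respectively,
\[
\rho+\rho^{-1}=\sqrt\la\,H(\la),\qquad\qquad \rho+\rho^{-1}=\la H(\la)+K,
\]
where $K$ is the common Casimir. These are the third and the second curve in
\eqref{exc}; the first is that of the periodic Toda lattice. For both parities
$a=\la^2$, and \eqref{mu} gives $\mu\,d\la=\log\rho\;d\la/\la$. This is the
differential of Veselov and Pensko\"\i, and it corresponds to $\epsilon_1=0$.

The choice $(\epsilon_0,\epsilon_1)=(0,1)$ gives a second pencil on the same family of
Jacobians, with the same Casimir polynomial. Dualizing \eqref{exo}, with
$\kappa=\sum\kappa_j\la^j$ and $X_n=0$, we find its Lenard--Magri chain:
\[
\widetilde X_j=X_{j+1}-\frac{\kappa_{j+1}}{\kappa_0}\,X_0,\qquad 0\le j<n .
\]
For $n\ge7$, Proposition \ref{p:hyp} shows that the frames $(\omega_j)$ of these two
pencils span all the possible ones.

\section{An example with six degrees of freedom}\label{s:six}

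\begin{prop}
There is a nondegenerate algebraic GZ system of length $6$ for which the conclusion
of Theorem \ref{th:main} a) fails.
\end{prop}

\pf Let $n=6$. With the modular invariant $j$ and the Eisenstein series $E_4$, put
\[
j(\tau)=1728\,\la^3/w,\qquad \psi=\big(E_4(\tau)/\la\big)^{1/2}\,(1,\tau,\tau^2).
\]
The monodromy of $\psi$ lies in $\pm\mathrm{Sym}^2SL_2(\mathbb Z)$. It defines an
admissible $L$ of rank three, a quadratic twist of the symmetric square of a family
of elliptic curves. This is an integral variation of weight two, with
$\CF^2=\langle\psi\rangle$.

By the classical formulas of Fricke and Clausen, the components of $\la^{1/2}\psi$
solve the equation of ${}_3F_2(\frac16,\frac12,\frac56;1,1;w/\la^3)$. Its exponents
at $0,1,\infty$ are $(0,0,0)$, $(0,1,\frac12)$ and $(\frac16,\frac12,\frac56)$. So the
monodromy of $L$ is trivial around $\la=0,\infty$. It is a unipotent Jordan block $T$
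around $w=0$, and a reflection around $w=\la^3$. Thus $\delta=r=3$. By Lemma
\ref{l:radon}, $\CH(L)$ is irreducible of rank $12$, and it is not the cohomology of
any family \eqref{curve}.

\smallskip\noindent{\em The GZ system.} We use Zucker's theory \cite{Zu}. It makes
$\CH(L)$ an integral variation of weight three. Its Hodge filtration is strictly
induced by that of the logarithmic de Rham complex, and its $(3,0)$-part consists of
the square integrable holomorphic forms $g\psi\,d\la$.

The squared Hodge norm of $\psi$ is proportional to
$|E_4/\la|(\operatorname{Im}\tau)^2$. On a generic $C_H$ it is locally bounded away
from zero over $\CC$, and has order $|\la|^{-2}$ at infinity. So $g$ is entire and
vanishes at infinity, that is, $g=0$. Hence $\CH(L)$ is, up to a Tate twist, the
first cohomology of a family of Abelian sixfolds. The family is algebraic by
\cite{Bo}.

The algebraic classes $\omega_j=[\la^j\psi_w\,d\la]$, $0\le j\le5$, satisfy
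\eqref{hankel}. The forms take values in $\CF^1$ and are regular at infinity, where
$\psi_w=O(\la^{-7})$. Their exponents at $w=\la^3$ are at least $-\frac12$. At $w=0$
they have logarithmic poles, with residues in the image of $T-1$. So the $\omega_j$
lie in $\CF^2\CH(L)$.

If $p\,\psi_w\,d\la$ is exact, with $p\in S_5$, then by strictness
\[
p\,\psi_w=(g\psi)'=\Big(g'-\frac g{2\la}\Big)\psi+g\Big(H'-\frac{3H}\la\Big)\psi_w
\]
for a rational $g$. The equation $2\la g'=g$ forces $g=0$, so $p=0$. Thus the
$\omega_j$ form a frame, and Lemma \ref{l:hankel} c) gives an algebraic GZ system.

\smallskip\noindent{\em Nondegeneracy.} The monodromy group of $\CH(L)$ is generated
by loops around divisors of three kinds.

(i) On $h_0=0$, a root of $H$ meets a root of $H-\la^3$ at $\la=0$. On the boundary
of a disc around these two punctures the exponents of $L$ are
$-\frac16,\frac12,\frac76$, and the Euler characteristic of $L$ on the disc is zero.
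So $L$ has no cohomology on the disc or on its boundary, and the monodromy is
trivial. The same holds for $h_6=0$.

(ii) Let two roots of $H-\la^3$ collide. Near $w=\la^3$, $L$ is the sum of a trivial
system and that of $\sqrt{w-\la^3}$, so the monodromy is a Picard--Lefschetz
transvection. A sixfold root gives five vanishing cycles with intersection diagram
$A_5$. The first and the third are therefore independent, and the transvections are
nontrivial. These two cycles can be shrunk independently of each other, so the tori
have at least two moduli.

(iii) Let two roots of $H$ collide inside a disc $D$. The monodromy $g$ acts on
$H^1(D,L)\cong\operatorname{im}(T-1)$ as $-T^{\pm1}$, and $g-1$ factors through the
restriction $\CH(L)\to H^1(D,L)$. This restriction is onto, because $L$ has no
coinvariants outside $D$: take $h_0$ small and use the circle in (i). Hence
$\rk(g-1)\le2$ and $g^2\ne1$.

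Let $G^0$ be the identity component of the Zariski closure of the monodromy group.
It contains the transvections. So, by Clifford's theorem, $\CH(L)$ is a sum of
pairwise distinct irreducible $G^0$-modules of dimension at least two, permuted
transitively by the monodromy.

Suppose that some $g$ of kind (iii) moves a summand $W_1$. Then
$\operatorname{im}(g-1)=(g-1)W_1\subset W_1\oplus gW_1$. It follows that
$g^2W_1=W_1$, and that
\[
\operatorname{im}(g^2-1)=(g^2-1)W_1\subset W_1\cap\operatorname{im}(g-1)=0,
\]
a contradiction. So there is only one summand, and the very general torus is
simple.\qedd

\end{document}
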